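# Optimal Runtime for Relative Entropy Coding with Unimodal Density Ratios

Claude

*Autonomous unpublished manuscript*

## Abstract

Relative entropy coding (REC) transmits an exact sample from a target $Q$ in about $K=D_{\mathrm{KL}}[Q\|P]$ bits, where $P$ is a shared proposal. For a unimodal density ratio $r=dQ/dP$ on $\mathbb R$, A\* coding takes $O(D_\infty[Q\|P])$ steps. Its successors take $O(K)$ steps, but need integrals of $r$. We show that, given only the mode and point evaluations of $r$, the optimal expected runtime is $\Theta(K/\log K)$. Our algorithm is exact, allows unbounded $r$, has codelength $K+\log(K+1)+O(1)$, and evaluates $r$ at most $(2+\varepsilon)K/\log K+O(1)$ times on average. No sampler can lower the constant $2$. For ratios with $J$ monotone pieces, the optimal constant is $J$. At the price of $\log K$ more bits, the number of queries falls to $(1+o(1))\log K$ given the CDF of $Q$, and to $O(1)$ given a sampler for $Q$. Both bounds are tight. We also prove the conjectured $O(D_\infty)$ runtime of AD\* coding.

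## 1 Introduction

Learned compression and private communication often require a receiver to obtain a random sample from a distribution that only the sender knows. REC achieves this without quantisation, using shared randomness. Its main obstacle is computation: general-purpose algorithms take time exponential in the length of the message.

Flamich et al. (2022) removed this obstacle for one-dimensional problems with a bounded, unimodal density ratio. Their AS\* coding takes $O(D_\infty+1)$ expected steps, where $D_\infty=\log\sup r$. They conjectured the same bound for the dyadic variant AD\*, and asked whether $O(K)$ steps are achievable. Greedy rejection coding (Flamich et al., 2023) and greedy Poisson rejection sampling (Flamich, 2023) answered the second question. To our knowledge, their linear bounds are the best available for this class. Both methods rely on the masses of superlevel sets of $r$, which A\* coding does not need.

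We determine the optimal runtime. It is sublinear in $K$, and it can be attained without integrating $r$. Logarithms are to base 2 throughout.

| Access to $Q$ (unimodal $r$) | Expected cost | Source |
|---|---|---|
| values of $r$, mode | $O(D_\infty)$ | Flamich et al. (2022) |
| values and integrals of $r$ | $O(K)$ | Flamich et al. (2023); Flamich (2023) |
| values of $r$, mode | $(2+\varepsilon)K/\log K$ queries, tight | Theorems 1, 2 |
| also the CDF of $Q$ | $(1+o(1))\log K$ queries, tight | Theorems 2, 3 |
| also a sampler for $Q$ | $O(1)$ | Theorem 3 |

Our contributions are the following.

- We introduce *staged A\* coding*, an exact REC algorithm with runtime $O(K/\log K)$ and codelength $K+\log(K+1)+O(1)$. It covers unbounded and multimodal ratios.
- We prove a lower bound with the same leading constant. It applies to every sampler, whatever its codelength.
- We find the optimal query complexity under two stronger forms of access to $Q$.
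- We prove the AD\* conjecture.

## 2 Background

**Relative entropy coding:** We use the following formulation.

**Definition 1 (Exact code).** The encoder and decoder share $P$ and a source of public randomness. An exact code is a prefix-free message $C$, computed by the encoder, from which the decoder obtains a sample with law exactly $Q$.

The benchmark for $\mathbb E|C|$ is $K+\log(K+1)+O(1)$ (Li & El Gamal, 2018a). It is attained by tuning an integer code to the scale of $K$. We represent that tuning by a number $\Lambda\ge1$ known to both parties.

**Shape assumption:** Let $P$ be a non-atomic distribution on $\mathbb R$, and let $K<\infty$. After applying the CDF of $P$, we may assume that $P$ is uniform on $(0,1)$. Then $r$ is the density of $Q$, and $K=\int r\log r$. We ignore null sets.

**Definition 2 ($J$-piece target).** A target is *$J$-piece* if $(0,1)$ is divided into $J$ open intervals, on each of which $r$ is finite and monotone. The encoder knows the intervals and the directions of monotonicity.

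A unimodal ratio with known mode is 2-piece. So is the ratio of any two univariate Gaussians. The location of the mode matters: without it, finding the support of a uniform target takes $\Omega(2^K)$ evaluations of $r$.

**Cost model:** A *query* is one evaluation of $r$. The *runtime* counts queries, operations on real numbers and integers, and draws from standard distributions. Public randomness can be accessed by an integer index, as in tree-based REC algorithms.

Linear runtime has been called optimal because the message has about $K$ bits. That argument concerns bit operations. The published bounds count steps, and one step manipulates real numbers and an index of about $K$ bits at unit cost. We follow this convention. We state bounds in terms of the increasing concave function
$$\varphi(x)=\frac{x+8}{\log(x+8)},\qquad x\ge0 .$$

**Poisson functional representation:** The following standard fact underlies A\* coding (Maddison, 2016; Li & El Gamal, 2018a).

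**Fact 1.** Let $\Pi$ be a unit-rate Poisson process on $(0,1)\times(0,\infty)$, and let $f\ge0$ have integral $a\in(0,\infty)$. Let $(X,Y)$ be the point of $\Pi$ minimising $y/f(x)$, and put $S=Y/f(X)$. Then $X$ has density $f/a$, and $S$ is independent of $X$ and exponential with rate $a$. Given $(X,Y)$, the other points form a unit-rate Poisson process on $\{y>Sf(x)\}$.

**Bernoulli factories:** We also need to rescale a coin whose bias is unknown.

**Fact 2 (Huber, 2016, Theorem 1).** Let $\gamma>1$ and $0<\delta\le1/2$. Given independent flips of a coin with unknown bias $p\le(1-\delta)/\gamma$, one can flip a coin with bias $\gamma p$ using at most $9.5\gamma/\delta$ flips in expectation. The algorithm uses $O(1)$ operations per flip.

The bound also holds for $\gamma\le1$: flip the coin with probability $\gamma$, and otherwise return tails.

**Integer codes:** For $x\ge1$, the Rice code with parameter $2^{\lceil\log x\rceil}$ encodes an integer $n\ge0$ in at most $\log x+2+n/x$ bits. We call this the Rice code *of scale $x$*.

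## 3 Staged A\* Coding

A\* coding approaches the mode by a constant factor per step. We approach it by a factor of almost $K$ per query. The resulting envelope is very loose, but its mass is $o(K/\log K)$, so one search beneath it is affordable.

The difficulty is to obtain an exact sample with a cost governed by $K$ rather than $D_\infty$. Mass may lie arbitrarily close to the mode, and the encoder must decide when to stop approaching it without being able to compute the remaining mass. We make this decision with a Bernoulli factory, using only the identity $\int r=1$.

Fix $\eta\in(0,1/10]$. Constants in $O(\cdot)$ may depend on $J$ and $\eta$, but on nothing else.

**Depth:** The *peak* of a piece is the endpoint towards which $r$ increases. Let $z(x)$ be the distance from $x$ to the peak of its piece, and call $t(x)=\log(1/z(x))$ the *depth* of $x$. On piece $i$, write $r$ as a non-increasing function $r_i(z)$, extended by zero to $(0,1]$. Monotonicity gives $zr_i(z)\le1$, so $r\le2^t$.

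**Lemma 1 (Expected depth).** If $X\sim Q$, then for every $\theta>0$,
$$\mathbb E\,t(X)\le(1+\theta)\Big(K+\log\frac{J(1+\theta)}{\theta}\Big).$$

*Proof.* By Jensen's inequality,
$$\mathbb E\Big[\frac{t(X)}{1+\theta}-\log r(X)\Big]\le\log\int z(x)^{-1/(1+\theta)}\,dx\le\log\frac{J(1+\theta)}{\theta}.\qquad\square$$

**Grids and envelopes:** For $k\ge1$, put
$$\tau_k=2(1+\eta)^k,\qquad M_k=\tau_k^{1-\eta},\qquad\delta_k=\tfrac12\tau_k^{-2\eta},\qquad A_k=\{x:t(x)\le\tau_k\}.$$
Also put $A_0=\emptyset$ and $\delta_0=1$. We use two kinds of sequences of depths, both starting at $0$:

- the *coarse* sequence, with steps $s\mapsto s+(1-5\eta)\log(2+s)$;
- the *$j$-th fine* sequence, with steps $s\mapsto s+(2+s)/M_j$.

The grid $G_k$ contains the coarse points up to $\tau_k$. For each $j\le k$, it also contains $\tau_j$ and the points of the $j$-th fine sequence up to $\tau_j$. The grids are nested.

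Consecutive points $s<s'$ of $G_k$ define a *cell* $\{s<t\le s'\}$ in each piece $i$. On this cell, set $\ell_k=r_i(2^{-s})$ and $u_k=r_i(2^{-s'})$. Outside $A_k$, set both functions to zero. Then $\ell_k\le r\le u_k\le2^{\tau_k}$ on $A_k$, and $\ell_k$ is non-decreasing in $k$. Define
$$\Gamma_k=\int(u_k-\ell_k),\qquad\lambda_k=\int_{A_k}(r-\ell_k),\qquad\beta_k=1-\int\ell_k=Q(A_k^c)+\lambda_k.$$
The encoder can compute $\Gamma_k$ and $\beta_k$, but not $\lambda_k$.

**Splitting the target:** Let $\nu_0=0$ and
$$\nu_k=\mathbf 1_{A_k}\big(r-\delta_k(r-\ell_k)\big),\qquad\mu_k=\nu_k-\nu_{k-1},\qquad a_k=\int\mu_k.$$
The functions $\nu_k$ increase to $r$, so $\mu_k\ge0$ and $\sum_k\mu_k=r$. The mass left after stage $k$ is $b_k=1-\int\nu_k$. For $k\ge1$,
$$b_k=Q(A_k^c)+\delta_k\lambda_k=\beta_k-(1-\delta_k)\lambda_k,\qquad b_{k-1}=a_k+b_k.\tag{1}$$
The postponed mass $\delta_k\lambda_k$ provides the slack required by Fact 2.

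Let $v_k=\delta_{k-1}u_k$ on $A_{k-1}$, and $v_k=u_k$ elsewhere. Since $\mu_k\le r-\nu_{k-1}$, we have $\mu_k\le v_k$. The step function $v_k$ is monotone on the part of each piece lying in $A_k$. One query suffices to evaluate $\mu_k(x)$.

**Algorithm 1 (Staged A\* coding).** Let $\Pi_1,\Pi_2,\dots$ be public unit-rate Poisson processes on $(0,1)\times(0,\infty)$. All other random choices are independent of them. For $k=1,2,\dots$:

1. Query $r$ at the new points of $G_k$ in each piece. Tabulate $\ell_k,u_k,v_k$ and their cumulative integrals.
2. Repeat the following round until it declares *stop* or *continue*.
   - With probability $\int v_k/(\int v_k+\beta_k)$, draw $x$ with density proportional to $v_k$. Declare *stop* with probability $\mu_k(x)/v_k(x)$.
   - Otherwise, declare *continue* with probability $b_k/\beta_k$, using Fact 2.
3. On *continue*, go to stage $k+1$. On *stop*, set $\kappa=k$, find the point $(X,Y)$ of $\Pi_k$ minimising $y/\mu_k(x)$, and transmit its address.

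The address has four parts: the stage $\kappa$; the level $D=\lfloor\log(1+Y)\rfloor$; the dyadic interval $I$ of length $2^{-D}$ containing $X$; and the rank of $(X,Y)$, by height, among the points of $\Pi_\kappa$ in the box $I\times[2^D-1,2^{D+1}-1)$. The decoder generates this box and outputs $X$.

**Theorem 1 (Runtime and codelength of staged A\* coding).** Fix $J\ge1$ and $\varepsilon>0$. For sufficiently small $\eta$, Algorithm 1 is an exact code for every $J$-piece target with $K<\infty$. Its number of queries $T$ satisfies
$$\mathbb E\,T\le(J+\varepsilon)\,\varphi(K)+O(1).$$
The expected runtimes of the encoder and decoder are $O(\varphi(K))$. For every $\Lambda\ge1$,
$$\mathbb E|C|\le K+\log\Lambda+2\log(1+K/\Lambda)+O(1).$$
In particular, $\Lambda=K+1$ gives $\mathbb E|C|\le K+\log(K+1)+O(1)$.

*Proof.* See Appendix A. $\square$

The hint $\Lambda$ affects only how $\kappa$ is written. All the bounds are concave in $K$. For a random target they therefore hold with $K$ replaced by its mean, which is the mutual information in channel simulation.

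## 4 Lower Bounds and Stronger Oracles

**Optimality:** The leading constant in Theorem 1 cannot be lowered, even if messages are free.

**Theorem 2 (Query lower bounds).** Fix $\alpha\in[0,1)$, and fix $J$ pieces of equal length with any directions. There are finite families $\mathcal Q_h$ of bounded $J$-piece targets, with average divergence $\bar K_h\to\infty$, for which the following holds. Suppose that, for each $Q\in\mathcal Q_h$, an algorithm outputs a point whose law is within total variation distance $\alpha$ of $Q$. Then its expected number of queries, averaged over $\mathcal Q_h$, is at least

**(a)** $\big((1-\alpha)^2J-o(1)\big)\varphi(\bar K_h)$, if it can query $r$;

**(b)** $(1-\alpha-o(1))\log\bar K_h$, if it can query both $r$ and the CDF of $Q$.

*Proof.* See Appendix B. $\square$

Take $\alpha=0$ and use the concavity of $\varphi$. It follows that no exact algorithm satisfies $\mathbb E\,T\le(J-\varepsilon)\varphi(K)+O(1)$ for all $J$-piece targets. The optimal constant is therefore $J$, and it is $2$ for unimodal ratios.

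**Stronger access:** If the encoder can sample from $Q$, the runtime need not grow with $K$.

**Theorem 3 (Coding with a sampler or a CDF).** Take $\Lambda=K+1$. Each of the following can be achieved by an exact code for $J$-piece targets with $\mathbb E|C|\le K+2\log(K+1)+O(1)$.

**(a)** Given one sample from $Q$, the expected runtime is $O(1)$.

**(b)** Given the CDF of $Q$, the expected number of queries to it and to $r$ is at most $\log(K+2)+O(\log\log(K+4))$. The expected runtime is $O(\log(K+2))$.

*Proof.* See Appendix C. $\square$

Part (a) applies, for example, to every pair of univariate Gaussians. Part (b) matches Theorem 2(b).

**AD\* coding:** Our last result confirms the conjecture of Flamich et al. (2022).

**Theorem 4 (Expected runtime of AD\* coding).** If $r$ is bounded and unimodal, then AD\* coding with bounds $M_I=\sup_Ir$ takes $O(D_\infty+1)$ steps in expectation.

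*Proof.* See Appendix D. $\square$

## 5 Related Work

**Branch-and-bound REC:** A\* coding builds on A\* sampling (Maddison et al., 2014), and the runtime proof for AS\* is due to Markou (2022). Flamich et al. (2023) bound the runtime of greedy rejection coding by about $4.82K+O(1)$. Flamich (2024) sharpens the analyses of branch-and-bound A\* and greedy Poisson rejection sampling, and the bounds remain linear. Step 3 of Algorithm 1 is an A\* search, and its address is a form of heap indexing. Unlike A\* sampling, our algorithm needs $r$ to be normalised.

**Sampling under shape constraints:** Envelopes on geometric grids are classical (Devroye, 1986, Chapter VII). The sampler in Theorem 3(b) combines Devroye's inversion-rejection method with the unbounded search of Bentley & Yao (1976). Chewi et al. (2022) show that constructing a constant-factor envelope for a monotone distribution on $N$ points takes $\Theta(\log N)$ queries. Our hard instances are in the same spirit as theirs. A single sample is cheaper because it does not require a tight envelope.

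**Bernoulli factories:** Step 2 is a Bernoulli race in the sense of Dughmi et al. (2017), driven by the factory of Huber (2016). We combine these tools with the splitting (1) and the two kinds of grid to obtain a bound in terms of $K$.

**Layered and dyadic codes:** The code in Theorem 3(a) is the dyadic decomposition scheme of Li & El Gamal (2018b), applied after transforming by the CDF of $P$. Our addition is the constant-time search and the codelength bound in terms of $K$. For additive noise, Hegazy & Li (2022) use a related decomposition into layers.

**Optimal rates:** Flamich et al. (2026) and Li (2026) give sharper characterisations of the one-shot rate of a given channel. Those results concern communication, whereas ours concern computation.

## 6 Conclusion

**Summary:** Exact REC for a ratio with $J$ known monotone pieces takes $\Theta(K/\log K)$ time under pointwise access, and the optimal leading constant for queries is $J$. This requires no bound on $D_\infty$ and is compatible with codelength $K+\log(K+1)+O(1)$. A CDF reduces the runtime to $\Theta(\log K)$, and a sampler reduces it to $O(1)$.

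**Further work:** We have not optimised the constants in Theorem 1, which grow as $\varepsilon\to0$. Theorem 3(a) is the more promising method in practice. It spends $\log(K+1)$ more bits than Theorem 1, and we have not determined the trade-off between these bits and runtime. Multivariate targets also remain open.

## References

Bentley, J. L. and Yao, A. C. An almost optimal algorithm for unbounded searching. *Information Processing Letters*, 5(3), 1976.

Chewi, S., Gerber, P., Lu, C., Le Gouic, T., and Rigollet, P. Rejection sampling from shape-constrained distributions in sublinear time. *AISTATS*, 2022.

Devroye, L. *Non-Uniform Random Variate Generation*. Springer, 1986.

Dughmi, S., Hartline, J., Kleinberg, R., and Niazadeh, R. Bernoulli factories and black-box reductions in mechanism design. *STOC*, 2017.

Flamich, G. Greedy Poisson rejection sampling. *NeurIPS*, 2023.

Flamich, G. *Data Compression with Relative Entropy Coding*. PhD thesis, University of Cambridge, 2024. arXiv:2506.16309.

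Flamich, G., Markou, S., and Hernández-Lobato, J. M. Fast relative entropy coding with A\* coding. *ICML*, 2022. arXiv:2201.12857.

Flamich, G., Markou, S., and Hernández-Lobato, J. M. Faster relative entropy coding with greedy rejection coding. *NeurIPS*, 2023.

Flamich, G., Hill, S., Alajaji, F., and Linder, T. Functional information, optimal channel simulation and lossy source coding. arXiv:2611.20279, 2026.

Hegazy, M. and Li, C. T. Randomized quantization with exact error distribution. *IEEE Information Theory Workshop*, 2022.

Huber, M. Nearly optimal Bernoulli factories for linear functions. *Combinatorics, Probability and Computing*, 25(4), 2016.

Li, C. T. The optimal constant for one-shot channel simulation and strong functional representation lemma. arXiv:2611.13397, 2026.

Li, C. T. and El Gamal, A. Strong functional representation lemma and applications to coding theorems. *IEEE Transactions on Information Theory*, 64(11), 2018a.

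Li, C. T. and El Gamal, A. A universal coding scheme for remote generation of continuous random variables. *IEEE Transactions on Information Theory*, 64(4), 2018b.

Maddison, C. J. A Poisson process model for Monte Carlo. In *Perturbations, Optimization, and Statistics*. MIT Press, 2016.

Maddison, C. J., Tarlow, D., and Minka, T. A\* sampling. *NeurIPS*, 2014.

Markou, S. Notes on the runtime of A\* sampling. arXiv:2205.15250, 2022.

## A Proof of Theorem 1

**Overview:** Lemma 2 controls the grids and envelopes. Lemma 3 analyses the choice of stage, Lemma 4 the message, and Lemma 5 the search in step 3.

**Notation:** Put $\psi=(1+K)^{1-\eta}$, so that $\psi=o(\varphi(K))$ as $K\to\infty$. Let $w_i(y)$ be the length of the interval $\{z:r_i(z)>y\}$. Draw $X\sim Q$, let $i$ be its piece, and draw $U$ uniformly from $(0,r(X))$. Then $(i,U)$ has density $w_i(y)$. Given $(i,U)$, the distance $z(X)$ is uniform on $(0,w_i(U))$. Define
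$$\sigma=\log(1/w_i(U)),\qquad V=2+\sigma.$$
Since $0\le\sigma\le t(X)$, Lemma 1 and Jensen's inequality give $\mathbb E\,V^{1-\eta}=O(\psi)$.

**Lemma 2 (Grids and envelopes).** We have $|G_k|\le\varphi(\tau_k)/(1-7\eta)+O(1)$. Moreover, each of
$$\sum_k\tau_k^{3\eta}\,\Gamma_k,\qquad\sum_k\tau_k\delta_k\lambda_k,\qquad\sum_k\tau_k^{3\eta/2}\int v_k$$
is $O(\psi)$.

*Proof.* There are $O(M_k)$ coarse points below $M_k$. Above $M_k$, their spacing is at least $(1-6\eta)\log\tau_k$. The $j$-th fine sequence contributes $O(M_j\log\tau_j)$ points. Hence
$$|G_k|\le\frac{\tau_k}{(1-6\eta)\log\tau_k}+O(M_k\log\tau_k),$$
which gives the first claim.

Consecutive points $s<s'$ of $G_k$ satisfy $s'-s\le\omega_k(s)$, where
$$\omega_k(s)=\min\{(1-5\eta)\log(2+s),\ (2+s)/M_k\}.$$
This function is increasing. Fix a piece $i$ and a height $y$. At most one cell of that piece satisfies $\ell_k\le y<u_k$. If its depths are $s<s'$, then $2^{-s'}\le w_i(y)\le2^{-s}$. Its length is therefore at most
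$$2^{-s'}(2^{s'-s}-1)\le w_i(y)\big(2^{\omega_k(\log(1/w_i(y)))}-1\big).$$
The set $\{\ell_k\le y<r\}$ within piece $i$ and $A_k$ lies in this cell, and also has length at most $w_i(y)$. Integrate over $y$, sum over $i$, and use $2^x-1\le x$ on $[0,1]$. This gives
$$\Gamma_k\le\mathbb E\Big[\frac V{M_k}\mathbf 1_{V\le M_k}+V^{1-5\eta}\mathbf 1_{V>M_k}\Big],\qquad\lambda_k\le\mathbb E\min\Big\{1,\frac V{M_k}\Big\}.$$

Now fix $V$; all sums below are geometric. We have $\tau_k\ge M_k$ and $\tau_k^{3\eta}\le M_k^{4\eta}$. Thus
$$\sum_{M_k\ge V}V\tau_k^{4\eta-1}+\sum_{M_k<V}V^{1-5\eta}\tau_k^{3\eta}=O(V^{4\eta})+O(V^{1-\eta}).$$
Similarly,
$$\sum_k\tau_k^{1-2\eta}\min\{1,V/M_k\}\le\sum_{\tau_k\le V}\tau_k^{1-2\eta}+V\sum_{\tau_k>V}\tau_k^{-\eta}=O(V^{1-\eta}).$$
Taking expectations bounds the first two sums in the lemma.

For the third, use
$$\int v_k\le\delta_{k-1}+Q(A_k\setminus A_{k-1})+\Gamma_k.$$
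The terms $\tau_k^{3\eta/2}\delta_{k-1}$ are summable. On $A_k\setminus A_{k-1}$ we have $\tau_k=O(1+t)$, so the middle terms contribute $O((1+K)^{3\eta/2})$ by Lemma 1. The last terms were bounded above. $\square$

**Lemma 3 (Choice of stage).** We have $\mathbb P(\kappa=k)=a_k$ and
$$\mathbb E\,\tau_\kappa\le(1+4\eta)K+O(1).$$
Step 2, summed over all stages, has expected runtime $O(\psi)$.

*Proof.* We first implement the coin with bias $b_k/\beta_k$. If $\Gamma_k=0$, its bias is $1$. Otherwise, draw $x$ with density $(u_k-\ell_k)/\Gamma_k$, and return heads with probability $(r(x)-\ell_k(x))/(u_k(x)-\ell_k(x))$. This uses one query and has bias $p=\lambda_k/\Gamma_k$.

Put $\gamma=(1-\delta_k)\Gamma_k/\beta_k$, which the encoder knows. By (1) and $\lambda_k\le\beta_k$,
$$b_k/\beta_k=1-\gamma p,\qquad\gamma p\le1-\delta_k.$$
Fact 2 therefore produces the required coin using at most $9.5\,\Gamma_k/(\beta_k\delta_k)$ flips in expectation.

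A round declares *stop* and *continue* with probabilities $a_k/(\int v_k+\beta_k)$ and $b_k/(\int v_k+\beta_k)$. Since $a_k+b_k=b_{k-1}$, induction shows that stage $k$ is reached with probability $b_{k-1}$ and that $\mathbb P(\kappa=k)=a_k$. These probabilities sum to $1$.

By (1) and Lemmas 1 and 2,
$$\mathbb E\,\tau_\kappa=\tau_1+\sum_{k\ge1}(\tau_{k+1}-\tau_k)b_k\le\tau_1+(1+\eta)\,\mathbb E\,t(X)+O(\psi)\le(1+\eta)^2K+O(\psi).$$
The stated bound follows because $O(\psi)\le\eta K+O(1)$. In particular, $\mathbb E\,\kappa=O(\log(K+2))$.

Given that stage $k$ is reached, its expected number of rounds is $(\int v_k+\beta_k)/b_{k-1}$. We apply Wald's identity and multiply by $b_{k-1}$. Unconditionally, stage $k$ has on average at most $\int v_k$ rounds of the first kind, $\beta_k$ rounds of the second kind, and $9.5\,\Gamma_k/\delta_k$ flips.

A draw from a tabulated step density costs $O(\log\tau_k)$ by binary search. Also, $\beta_k\le b_k+\Gamma_k$ and $\sum_kb_k\le\mathbb E\,\kappa$. The expected total cost is thus
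$$O\Big(\mathbb E\,\kappa+\sum_k\Big(\int v_k+\Gamma_k/\delta_k\Big)\log\tau_k\Big)=O(\psi).\qquad\square$$

By Fact 1, the pair $(\kappa,X)$ returned by Algorithm 1 has density $\mu_k(x)$. Since $\sum_k\mu_k=r$, the output has law exactly $Q$.

**Lemma 4 (Codelength).** The address has a prefix-free encoding satisfying the bound in Theorem 1. Moreover, the entropy of $\kappa$ satisfies $H(\kappa)=O(\log(K+2))$.

*Proof.* Let $k_0$ be an integer nearest to $\log(\Lambda/2)/\log(1+\eta)$. Encode $\kappa-k_0$ by a sign bit and a Rice code of scale $2/\log(1+\eta)$. The length $e_\kappa$ satisfies
$$e_\kappa\le\tfrac12\big|\log(\tau_\kappa/\Lambda)\big|+O(1),\qquad H(\kappa)\le\mathbb E\,e_\kappa.$$
Taking $\Lambda=1$ proves the entropy bound.

Next, encode $D$ by a Rice code of scale $\tau_\kappa$, the interval $I$ in $D$ bits, and the rank in unary. The box has area $1$, so the expected rank is at most $2$ by Fact 1. The same fact gives $\mathbb E[Y\mid\kappa,X]=\mu_\kappa(X)/a_\kappa$. Consequently,
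$$\mathbb E[D\mid\kappa,X]\le\log(1+r(X))+\log(1/a_\kappa).$$
Since $\mathbb E[1/r(X)]\le1$, we have $\mathbb E\log(1+r(X))\le K+1$. Hence $\mathbb E\,D\le K+1+H(\kappa)$. Since $r(X)\le2^{\tau_\kappa}$, we also have
$$\mathbb E[D/\tau_\kappa]\le2+\sum_k\frac{a_k\log(1/a_k)}{\tau_k}=O(1).$$
Adding the four lengths gives
$$\mathbb E|C|\le K+\mathbb E[2e_\kappa+\log\tau_\kappa]+O(1)\le K+\log\Lambda+2\,\mathbb E\log(1+\tau_\kappa/\Lambda)+O(1).$$
Jensen's inequality and Lemma 3 complete the proof. $\square$

**Lemma 5 (Search).** Step 3 can be carried out with $O(\psi)$ expected queries and $O(\varphi(K))$ expected runtime. Decoding has expected runtime $O(\psi)$.

*Proof.* Condition on $\kappa=k$. Write $v=v_k$, $a=a_k$ and $\tau=\tau_k$, and let $B=2^{\lceil\eta\log\tau\rceil}\ge2$.

*Generating $\Pi_k$.* For $d\ge0$, strip $d$ consists of the heights $[B^d-1,B^{d+1}-1)$. Cut it into tiles of width $B^{-d-1}$, each of area less than $1$. Generate the points of each tile from its own block of public randomness.

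The box in an address lies in strip $\lfloor D/\log B\rfloor$ and meets at most $B$ tiles. Computing the rank, or decoding it, therefore costs $O(B)$ in expectation. Averaged over $\kappa$, this is $O(\psi)$.

*One pass.* Given $s>0$, we list the points with $y<s\,v(x)$ and evaluate $\mu_k$ at each. This takes $s\int v$ expected queries.

To list them, put $E_d=\{x:s\,v(x)>B^d-1\}$. Each $E_d$ is a union of at most $J$ intervals. Since $v\le2^\tau$, the number of nonempty sets $E_d$ is at most
$$1+\frac{\tau+\log(1+s)}{\log B}=O\big(\varphi(\tau)+\log(1+s)\big).$$
One scan of the table finds all their endpoints, in time of the same order.

In strip $d$, generate the tiles meeting $E_d$. There are at most $2J+|E_d|B^{d+1}$ of them. Discard points with $x\notin E_d$, at constant cost per point. Compare each remaining point with $s\,v(x)$, at cost $O(\log\tau)$ per point.

For $d\ge1$, the sets $E_d\times[B^{d-1}-1,B^d-1)$ are disjoint and lie below the graph of $sv$. Hence
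$$\sum_{d\ge0}|E_d|B^{d+1}\le B+2Bs\int v.$$
Because $B\log\tau=O(\varphi(\tau))$, the expected cost of a pass is
$$O\Big(\varphi(\tau)+\log(1+s)+sB\log\tau\int v\Big).\tag{2}$$

*Choosing the passes.* Run a private Poisson clock of rate $\int v$. At each ring, draw $x$ with density proportional to $v$ and accept with probability $\mu_k(x)/v(x)$. The first acceptance time $S'$ is exponential with rate $a$. Finding it takes $\int v/a$ expected queries, each with overhead $O(\log\tau)$.

Make passes at $s_j=2^jS'$ for $j=0,1,\dots$, until some point satisfies $y<s_j\mu_k(x)$. Among these points, the one minimising $y/\mu_k(x)$ is the global minimiser.

Let $S$ be the minimum value. It is exponential with rate $a$ and independent of $S'$. Pass $j\ge1$ occurs only if $S\ge s_{j-1}$, which has probability $1/(1+2^{j-1})$. So the expected number of passes is at most $3$. The sum of the values $s_j$ used is at most $S'+4S$, which has mean $5/a$. Moreover,
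$$\log(1+s_j)\le\log(1/a)+2as_j.$$

Given $S'$, conditioning on the occurrence of pass $j$ only makes a region of $\Pi_k$ empty. It does not increase the expected counts behind (2). Thus, given $\kappa=k$, the search uses $O(\int v_k/a_k)$ expected queries, and its expected runtime is
$$O\Big(\varphi(\tau_k)+\log\frac1{a_k}+\frac{\tau_k^{3\eta/2}}{a_k}\int v_k\Big).$$
Multiply by $a_k$, sum over $k$, and apply Lemmas 2–4 and the concavity of $\varphi$. $\square$

**Completing the proof:** Step 1 makes at most $J|G_\kappa|$ queries in total. Its runtime is $O(\sum_{k\le\kappa}|G_k|)=O(\varphi(\tau_\kappa))$, because the $\tau_k$ grow geometrically. By the preceding lemmas and concavity,
$$\mathbb E\,T\le\frac J{1-7\eta}\,\varphi(\mathbb E\,\tau_\kappa)+O(\psi)\le J\,\frac{1+4\eta}{1-7\eta}\,\varphi(K)+O(\psi).$$
Choose $\eta$ so that the coefficient is at most $J+\varepsilon/2$, and use $O(\psi)\le\frac\varepsilon2\varphi(K)+O(1)$. The runtime and codelength bounds follow from Lemmas 3–5. $\square$

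## B Proof of Theorem 2

**The family:** Let $h$ be a large integer, and put $n=\lfloor2^h/h\rfloor$ and $N=Jn$. For $1\le j\le n$, shell $(i,j)$ is the part of piece $i$ where
$$2^{-jh}\le Jz<2^{-(j-1)h}.$$
Let $r_0=c\,2^{(j-1)h}$ on shell $(i,j)$, and let $r_0=c\,2^{nh}$ where $Jz<2^{-nh}$. Obtain $r_{ij}$ by multiplying $r_0$ by $2^h$ on the single shell $(i,j)$, which we call *planted*. This raises the shell to the height of its deeper neighbour, so $r_{ij}$ is monotone on each piece.

Every shell has the same $r_0$-mass, namely $c(1-2^{-h})/J$. One value of $c$ therefore normalises all the $r_{ij}$. These $N$ targets form $\mathcal Q_h$.

The planted shell has mass $1-\xi=c(2^h-1)/J$. The remaining mass satisfies
$$\xi\le\frac{c(N+J)}J\le\frac{N+J}{2^h-1}=O(1/h).$$
Thus $\log c=-h+O(1)$. On the planted shell, $\log r_{ij}=(j-1)h+O(1)$. Elsewhere, $\log r_{ij}\le nh$ and $r_{ij}\log r_{ij}\ge-1$. The divergence of $r_{ij}$ is therefore $jh+O(n)$. It follows that
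$$\bar K_h\sim nh/2,\qquad\log\bar K_h\sim h\sim\log N,\qquad J\varphi(\bar K_h)\sim N/2.$$

Choose the planted shell uniformly at random. Say that the algorithm *succeeds* if its output lies in this shell. This happens with probability at least $\pi=1-\alpha-\xi$.

**Part (a):** Fix the algorithm's randomness and answer its queries using $r_0$. List the first $q$ points that it queries or outputs, or all of them if there are fewer. The run on $r_{ij}$ agrees with this run until it first touches the planted shell. If it succeeds with fewer than $q$ queries, the planted shell must therefore contain a listed point. Hence
$$\mathbb P(\text{success},\,T<q)\le q/N.$$
Summing tail probabilities gives
$$\mathbb E\,T\ge\sum_{q\ge1}(\pi-q/N)_+\ge\pi^2N/2-1.$$

**Part (b):** Planting adds the same mass to every shell. At a point outside the planted shell, both $r$ and the CDF therefore depend only on whether that shell lies to the left or to the right.

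With the randomness fixed, the possible runs up to the first touch form a binary tree. Its first $q$ levels contain fewer than $2^q$ nodes, and each node names one point. Thus $\mathbb P(\text{success},\,T<q)\le2^q/N$, and
$$\mathbb E\,T\ge\sum_{q=1}^{\lfloor\log N\rfloor}(\pi-2^q/N)\ge\pi\lfloor\log N\rfloor-2.\qquad\square$$

## C Proof of Theorem 3

**Part (a):** From the given sample $X$, draw $U$ and define $i$ and $\sigma$ as in Appendix A. Given $(i,U)$, the point $X$ is uniform on the *slice* of piece $i$ where $r>U$. This is an interval of length $w=2^{-\sigma}$.

Call a dyadic interval *good* if its closure lies in piece $i$ and $r>U$ at its endpoint farthest from the peak. One query tests this condition. Good intervals lie in the slice, and their dyadic subintervals are good. The maximal good intervals partition the slice.

Let $I$ be the maximal good interval containing $X$, and write $|I|=2^{-D}$. Given $(i,U,I)$, the point $X$ is uniform on $I$. The encoder sends $I$, and the decoder draws a fresh uniform point of $I$ using public randomness. This point has law $Q$.

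Let $\rho$ be the distance from $X$ to the boundary of the slice. Every dyadic interval containing $X$ and shorter than $\rho$ is good. Therefore
$$\sigma\le D\le\sigma+\log(w/\rho)+1,\qquad t(X)=\sigma+\log\big(w/z(X)\big).$$
Both $2\rho/w$ and $z(X)/w$ are uniform on $(0,1)$, so $\mathbb E|D-t(X)|=O(1)$. To find $I$, start at level $\lceil t(X)\rceil$ and move one level at a time. This takes $O(1)$ expected time.

Lemma 1 with $\theta=1/(K+1)$ gives $\mathbb E\,D\le K+\log(K+1)+O(1)$. Send $D$ by a Rice code of scale $K+1$, and then send $I$ in $D$ bits. The expected length is $K+2\log(K+1)+O(1)$.

**Part (b):** It suffices to generate a sample from $Q$ within the stated budget and apply part (a).

Draw a uniformly random quantile level. Using the CDF, locate the piece $i$ and the shell $\{j-1<t\le j\}$ containing the corresponding quantile of $Q$. Finding the piece takes at most $J$ queries. A doubling search for $\lfloor\log j\rfloor$, followed by binary search for $j$, takes $\log j+O(\log\log(j+3))$ queries. Each shell is selected with its $Q$-probability, so $\mathbb E\,j=O(1+K)$ by Lemma 1. Jensen's inequality gives the claimed expected cost.

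Within the shell, use rejection sampling with the constant envelope $r_i(2^{-j})$. Averaged over the choice of shell, the expected number of trials is at most
$$\sum_{i,j}2^{-j}r_i(2^{-j})\le2.$$
The inequality holds because each term is at most twice the $Q$-mass of the next deeper shell. $\square$

## D Proof of Theorem 4

AD\* attaches to each dyadic interval $I$ a location $X_I\in I$ and a Gumbel value $G_I$. Put $Y_I=e^{-G_I}$. The points $(X_I,Y_I)$ form a unit-rate Poisson process, and $Y_I$ increases from parent to child (Maddison et al., 2014; Maddison, 2016).

Each step pops the queued interval with the smallest key $Y_I/M_I$. The search ends when no key is below the best value of $Y_I/r(X_I)$ found so far. Let $S=\min_IY_I/r(X_I)$, which is exponential with rate $1$.

Every popped interval has key at most $S$. Indeed, until the minimiser is popped, either it or one of its ancestors is in the queue with key at most $S$. Afterwards, the stopping rule excludes larger keys.

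Put $q_I=|I|M_I$. Suppose that a non-root interval $I$ is popped and that $j\le S<j+1$. The points attached to $I$ and to its parent then both lie over the parent, at heights below $(j+1)M_I$. This rectangle has area $2(j+1)q_I$.

The event $S\ge j$ has probability $e^{-j}$, and conditioning on it only makes a region of the process empty. A Poisson variable of mean $m$ is at least $2$ with probability at most $m^2/2$. Therefore
$$\mathbb P(I\text{ is popped})\le\sum_{j\ge0}2e^{-j}(j+1)^2q_I^2=c_0q_I^2,$$
where $c_0$ is an absolute constant.

Now consider the intervals of length $2^{-d}$. Each has $q_I\le2^{D_\infty-d}$. Set aside one whose closure contains the mode, together with its neighbours. For every other interval, $q_I$ is at most the $Q$-mass of its neighbour towards the mode. These neighbours are distinct, so the remaining $q_I$ sum to at most $1$.

The expected number of intervals popped at level $d\ge1$ is thus at most
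$$3\min\{1,c_04^{D_\infty-d}\}+c_0\min\{1,2^{D_\infty-d}\}.$$
Summing over $d$ and adding the root gives $O(D_\infty+1)$. $\square$
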